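# A short proof of the facet theorem for totally balanced games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kroupa and Studený proved that the facets of the cone of totally balanced games correspond to the non-trivial irreducible min-balanced systems of coalitions. We give a short proof using only textbook linear programming. One direction follows from the signs of the coefficients in a single term of a sum, and the other from a single exchange of weights. We also construct, for each facet inequality, a game that violates it and no other.

## 1. The theorem

Let $N$ be a finite set with $|N|\ge2$. A *game* is a function $v:2^N\to\mathbb R$ with $v(\emptyset)=0$. Games form a vector space with coordinates $v(S)$, $S\neq\emptyset$. Write $x(S)=\sum_{i\in S}x_i$. A game is *totally balanced* if for every non-empty $M\subseteq N$ there is $x\in\mathbb R^M$ with

$$x(M)=v(M),\qquad x(S)\ge v(S)\quad\text{for all }S\subseteq M. \tag{1}$$

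Let $\mathcal T(N)$ be the cone of totally balanced games.

Let $\chi_S\in\mathbb R^N$ be the incidence vector of $S$. For a system $\mathcal B\subseteq2^N$, let $\operatorname{cone}\mathcal B$ be the conic hull of $\{\chi_S:S\in\mathcal B\}$, and call $M=\bigcup\mathcal B$ the *carrier* of $\mathcal B$. The system is *min-balanced* if $\chi_M\in\operatorname{cone}\mathcal B$ but $\chi_M\notin\operatorname{cone}\mathcal B'$ for every $\mathcal B'\subsetneq\mathcal B$. It is *non-trivial* if $|\mathcal B|\ge 2$.

A non-trivial min-balanced system has unique weights $\lambda_S>0$ with $\sum_{S\in\mathcal B}\lambda_S\chi_S=\chi_M$ (see Section 2). Put

$$f_{\mathcal B}(v)=v(M)-\sum_{S\in\mathcal B}\lambda_S\,v(S).$$

Following [2], call $\mathcal B$ *reducible* if there are $A\subsetneq M$ and $B\in\mathcal B$ with $B\subsetneq A$ such that

- **(R1)** $\chi_A\in\operatorname{cone}\{S\in\mathcal B:S\subsetneq A\}$, and
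- **(R2)** $\chi_M\in\operatorname{cone}\bigl(\{A\}\cup(\mathcal B\setminus\{B\})\bigr)$.

Otherwise $\mathcal B$ is *irreducible*.

**Theorem** (Kroupa and Studený [2]). *Up to positive multiples, the facet-defining inequalities of $\mathcal T(N)$ are exactly the inequalities $f_{\mathcal B}\ge0$, where $\mathcal B$ is a non-trivial irreducible min-balanced system with carrier contained in $N$. Distinct systems give distinct facets.*

In [2] the theorem is stated for the cone $T(N)$ of all functions $m:2^N\to\mathbb R$ with $m-m(\emptyset)\in\mathcal T(N)$. The inequality assigned there to $\mathcal B$ is a positive multiple of $f_{\mathcal B}(m-m(\emptyset))\ge0$. The two statements are equivalent, because the linear isomorphism $m\mapsto(m(\emptyset),\,m-m(\emptyset))$ carries $T(N)$ onto $\mathbb R\times\mathcal T(N)$.

### Previous work

Bondareva [1] and Shapley [4] characterized the games with non-empty core by linear inequalities. Shapley showed that the facets of that cone correspond to the non-trivial min-balanced systems with carrier $N$. Totally balanced games were introduced by Shapley and Shubik [5].

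Irreducible systems were introduced, and the facets of $\mathcal T(N)$ conjectured, in [8]. The theorem was proved in [2]. Later papers catalogue small irreducible systems [7] and determine the facets of the cone of exact games [6]. I know of no earlier simplification of the proof in [2].

That proof starts from Shapley's facet theorem. It builds a dual cone for each carrier, normalizes these cones to polytopes, and finds the vertices of the convex hull of their union. A decomposition lemma eliminates the reducible systems. For an irreducible system $\mathcal B$, a hypothetical decomposition is analyzed in four stages:

1. A downward induction with unanimity games confines all carriers to subsets of $M$.
2. A minimal coalition occurring in the decomposition but not in $\mathcal B$ yields (R1).
3. A perturbation to the boundary of one of the polytopes yields (R2).
4. A further argument excludes the remaining smaller carriers.

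### What is new

The contribution is a simpler proof. It keeps two ideas from [2], an extremal choice and the splitting of a reducible inequality in two, but needs much less around them.

- We make the extremal choice differently and take a term with a *smallest carrier*. Its whole system is then contained in $\mathcal B$. This replaces stages 1, 2 and 4.
- One exchange of weights gives both (R2) and the splitting. The two pieces need not be shown to be min-balanced. This replaces stage 3 and the decomposition lemma.

We do not use Shapley's facet theorem, the auxiliary dual cones, or any result of [2]. Section 2 derives the classical inequality description of $\mathcal T(N)$, and Section 3 proves the theorem. Section 4 is a supplement that constructs explicit games certifying the facets.

## 2. The classical inequality description

We use linear programming duality and two textbook facts [3, Chapters 7 and 8].

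**(P1)** The vertices of a polytope $\{\lambda\ge0:C\lambda=b\}$ are its points of inclusion-minimal support. No other point of the polytope has the same support as a vertex.

**(P2)** Let $f_1,\dots,f_r$ be non-zero linear forms, none a positive multiple of another, such that the cone $\{f_1\ge0,\dots,f_r\ge0\}$ is full-dimensional. Up to positive multiples, its facet-defining inequalities are exactly those $f_i\ge0$ for which $f_i$ is not a non-negative combination of the other forms. These inequalities define distinct facets.

For $M\subseteq N$ with $|M|\ge2$, a *fractional partition of $M$* is a family of weights $\lambda_S\ge0$ on the non-empty **proper** subsets of $M$ such that $\sum_S\lambda_S\chi_S=\chi_M$. We set $\lambda_S=0$ for all other sets and write

$$f_\lambda(v)=v(M)-\sum_S\lambda_S\,v(S).$$

The fractional partitions of $M$ form a non-empty polytope $P_M$.

By minimality, a non-trivial min-balanced system contains neither $\emptyset$ nor its carrier. So the non-trivial min-balanced systems with carrier $M$ are exactly the minimal supports of points of $P_M$. By (P1), their weights are unique and are precisely the vertices of $P_M$.

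Linear programming duality gives

$$\min\{x(M):x(S)\ge v(S)\text{ for }\emptyset\ne S\subsetneq M\}=\max_{\lambda\in P_M}\sum_S\lambda_S\,v(S).$$

System (1) is solvable if and only if this minimum is at most $v(M)$, since we may always increase a coordinate of $x$. For $|M|=1$ it is always solvable. As the maximum is attained at a vertex, we obtain the Bondareva–Shapley description

$$
\begin{aligned}
\mathcal T(N)&=\{v: f_\lambda(v)\ge0\text{ for all fractional partitions }\lambda\}\\
&=\{v:f_{\mathcal B}(v)\ge0\text{ for all non-trivial min-balanced }\mathcal B\}.
\end{aligned}\tag{2}
$$

The second list of inequalities is finite. The game $v(S)=|S|^2$ satisfies all of them strictly, since

$$f_\lambda(v)=\sum_S\lambda_S\,|S|\,(|M|-|S|)>0.$$

Hence $\mathcal T(N)$ is full-dimensional. Moreover:

> The form $f_{\mathcal B}$ has exactly one positive coefficient, at the carrier of $\mathcal B$. Its negative coefficients are exactly at the members of $\mathcal B$.

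In particular, no $f_{\mathcal B}$ is a positive multiple of another, so (P2) applies to the second list.

## 3. Proof of the theorem

Fix a non-trivial min-balanced system $\mathcal B$ with carrier $M$ and weights $\lambda$. By (2) and (P2), it suffices to show that $f_{\mathcal B}\ge0$ fails to define a facet if and only if $\mathcal B$ is reducible. We show that both properties are equivalent to the following one.

$$\text{Some fractional partition $\mu$ of a set $A\subsetneq M$ has its support in $\mathcal B$.}\tag{$*$}$$

Reducibility implies $(*)$ directly, by (R1). Two steps remain.

**Step 1. If $f_{\mathcal B}\ge0$ does not define a facet, then $(*)$ holds.**

By (P2), we can write $f_{\mathcal B}=\sum_j c_jf_{\mathcal C_j}$, with all $c_j>0$ and with non-trivial min-balanced systems $\mathcal C_j\ne\mathcal B$. Among the $\mathcal C_j$, choose a system $\mathcal C$ whose carrier $A$ has the fewest elements.

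Let $S\in\mathcal C$. Since $|S|<|A|$, the set $S$ is not the carrier of any $\mathcal C_j$. So the coefficient of $v(S)$ is non-positive in every term of the sum, and it is negative in the term of $\mathcal C$. It is therefore negative in $f_{\mathcal B}$, which means $S\in\mathcal B$.

Thus $\mathcal C\subsetneq\mathcal B$. Hence $A\subseteq M$, and $A\ne M$ by the minimality of $\mathcal B$. The weights of $\mathcal C$ give $(*)$.

**Step 2. If $(*)$ holds, then $\mathcal B$ is reducible and $f_{\mathcal B}\ge0$ does not define a facet.**

Let $t=\min\{\lambda_S/\mu_S:\mu_S>0\}$, attained at $S=B$. Then $t>0$, $B\in\mathcal B$ and $B\subsetneq A$. With $e_A$ denoting unit weight on $A$, put

$$\nu=\lambda-t\mu+te_A .$$

We have $\nu\ge0$ and $\sum_S\nu_S\chi_S=\chi_M-t\chi_A+t\chi_A=\chi_M$. So $\nu$ is a fractional partition of $M$. Since $\nu_B=0$, its support lies in $\{A\}\cup(\mathcal B\setminus\{B\})$. Thus $\mu$ gives (R1) and $\nu$ gives (R2), and $\mathcal B$ is reducible.

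The definition of $\nu$ also gives

$$f_{\mathcal B}=f_\nu+t f_\mu .$$

Both summands are non-negative on $\mathcal T(N)$ by (2). Hence $f_\mu$ vanishes on the face $\{v\in\mathcal T(N):f_{\mathcal B}(v)=0\}$. The forms $f_{\mathcal B}$ and $f_\mu$ are linearly independent, because $f_\mu\neq0$ and only $f_{\mathcal B}$ involves $v(M)$. So this face has codimension at least two and is not a facet. ∎

**Remark.** Criterion $(*)$ lets one merge minimality and irreducibility into a single condition: *the facets of $\mathcal T(N)$ correspond to the inclusion-minimal supports of fractional partitions, where supports are compared across all carriers at once.* It also shows that (R2) can be dropped from the definition of reducibility. As I recall, this shorter definition already appears in [6, 7], and I claim no novelty for it.

## 4. Supplement: a game that violates only one inequality

The following construction is an alternative to Step 1, since it shows directly that $f_{\mathcal B}\ge 0$ is irredundant when $(*)$ fails. It uses the idea, from the theory of market games [5], that a concave positively homogeneous function restricts to a totally balanced game.

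**Proposition.** *Let $\mathcal B$ be a non-trivial min-balanced system with carrier $M$ for which $(*)$ fails. Let $d(S)$ be the Euclidean distance from $\chi_S$ to $\operatorname{cone}\mathcal B$. For all sufficiently small $\varepsilon>0$, the game*

$$v_\varepsilon(M)=-\varepsilon,\qquad v_\varepsilon(S)=-d(S)\quad(S\ne M)$$

*violates $f_{\mathcal B}\ge0$ and satisfies $f_{\mathcal C}\ge0$ for every other non-trivial min-balanced system $\mathcal C$.*

*Proof.* First, $d(S)=0$ exactly when $S\in\mathcal B\cup\{\emptyset,M\}$. Indeed, for any other $S$, a representation of $\chi_S$ in $\operatorname{cone}\mathcal B$ would force $S\subsetneq M$ and would use only proper subsets of $S$. This would give $(*)$. In particular, $v_0=-d$ and $f_{\mathcal B}(v_\varepsilon)=-\varepsilon<0$.

Now let $\mathcal C\ne\mathcal B$ have carrier $A$ and weights $\mu$.

Suppose $A\ne M$. Then the coefficient of $v(M)$ in $f_{\mathcal C}$ is non-positive. Distance to a convex cone is subadditive and positively homogeneous, so

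$$f_{\mathcal C}(v_\varepsilon)\ge f_{\mathcal C}(v_0)=\sum_{S\in\mathcal C}\mu_S\,d(S)-d(A)\ge0 .$$

Suppose $A=M$. Then $\mathcal C\not\subseteq\mathcal B$ by the minimality of $\mathcal B$, so $d(S)>0$ for some $S\in\mathcal C$. Hence

$$f_{\mathcal C}(v_\varepsilon)=\sum_{S\in\mathcal C}\mu_S\,d(S)-\varepsilon>0$$

for small $\varepsilon$. There are only finitely many systems $\mathcal C$, so every sufficiently small $\varepsilon$ works for all of them. ∎
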